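\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\title{The McCuaig--Ota conjecture for regular graphs\\ and for graphs of minimum degree at least seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $W$ of vertices in a $3$-connected graph $G$ is \emph{contractible} if $G[W]$ is connected and $G-W$ is $2$-connected.
McCuaig and Ota conjectured in 1994 that, for every $m$, every sufficiently large $3$-connected graph has a contractible set of exactly $m$ vertices.
This is known for $m\le5$, and for larger $m$ under a minimum degree condition that grows linearly with $m$.
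We prove the conjecture, for all $m$, for graphs of minimum degree at least $7$ and for all regular graphs, including cubic graphs.
The proof finds a vertex from which a contractible set can be grown in two independent directions, and shows that at least half of the possible sizes occur in each direction.
\end{abstract}

\section{Introduction}
Graphs are finite and simple unless stated otherwise.
We write $d_G(x)$ for the degree of a vertex $x$ and $\delta(G)$ for the minimum degree of $G$.
For $X\subseteq V(G)$, we write $N_G(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and we call $X$ \emph{connected} if $G[X]$ is connected.
Two disjoint vertex sets are \emph{adjacent} if an edge joins them.
A \emph{$C$--$C'$ path} has one end in $C$, one end in $C'$, and no other vertex in $C\cup C'$.
We identify a path or a component with its vertex set when convenient.

The theory of connectivity-keeping subgraphs asks when a subgraph of prescribed size can be deleted without destroying connectivity.
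For edge deletion, Chu~\cite{Chu} extended a theorem of Halin~\cite{Halin} by showing that a $k$-connected graph with $\delta(G)\ge\max\{k+1,2m-1\}$ has a matching of size $m$ whose deletion leaves it $k$-connected.
For vertex deletion, Mader~\cite{Mader10} showed that a path on $m$ vertices can be deleted when $\delta(G)\ge\lfloor 3k/2\rfloor+m-1$.

In both results the degree bound grows with $m$.
For vertex deletion this is unavoidable even in very large graphs.
Arrange many copies of $K_{d+1}$ in a ring, joining consecutive copies by pairwise disjoint edges.
The resulting graph is $2$-connected and has minimum degree $d$, but deleting any connected set of $d+2$ vertices destroys its $2$-connectivity.

McCuaig and Ota proposed that, for $k=2$, one more unit of connectivity can replace the degree condition.
A connected set $W$ in a $3$-connected graph $G$ is \emph{contractible} if $G-W$ is $2$-connected.

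\begin{conjecture}[McCuaig and Ota~\cite{MO}]\label{conj}
For every positive integer $m$, every sufficiently large $3$-connected graph has a contractible set of $m$ vertices.
\end{conjecture}

The case $m=2$ is Tutte's theorem on contractible edges~\cite{Tutte61}.
The cases $m=3,4,5$ were proved by McCuaig and Ota~\cite{MO}, Kriesell~\cite{Kr00}, and Vlasova~\cite{Vl}, respectively.
Mader~\cite{Mader04} showed that the analogous statement for $(k+1)$-connected graphs fails when $k\ge3$.

Kriesell also treated several special classes, among them maximal planar graphs, line graphs of $6$-edge-connected graphs, and $5$-connected graphs of bounded degree~\cite{Kr00}.
He later studied small values of $m$ under regularity assumptions~\cite{Kr07}.
For general $m\ge5$, Karpov~\cite{Karpov} found a contractible set of some size between $m$ and $2m-4$.
The best minimum degree condition that we know of for the exact size is the following.

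\begin{theorem}[Karol~\cite{Karol}]\label{thm:karol}
Let $m\ge5$. Every $3$-connected graph $G$ with at least $m+3$ vertices and $\delta(G)\ge\lfloor(2m+1)/3\rfloor+2$ has a contractible set of $m$ vertices.
\end{theorem}

We show that in large graphs the degree bound need not depend on $m$, and that regular graphs need no degree bound.

\begin{theorem}\label{thm:main}
For every positive integer $m$ there is an integer $n_0$ with the following property.
Let $G$ be a $3$-connected graph with at least $n_0$ vertices.
If $\delta(G)\ge7$ or $G$ is regular, then $G$ has a contractible set of $m$ vertices.
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} holds for cubic graphs.
\end{corollary}

Theorem~\ref{thm:main} also covers the line graphs of all $3$-edge-connected graphs of minimum degree at least $5$.
It does not settle Conjecture~\ref{conj} in full, since it says nothing about irregular graphs with $3\le\delta(G)\le6$.

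The proof uses the following structure.
An \emph{$m$-fork} in $G$ is a triple $(h,X_1,X_2)$, where $h$ is a vertex and $X_1,X_2$ are disjoint nonadjacent subsets of $V(G)\setminus\{h\}$, such that
\begin{itemize}
\item $|X_i|\ge m$ and $X_i\cup\{h\}$ is connected for $i=1,2$, and
\item the \emph{base} $B=V(G)\setminus(X_1\cup X_2\cup\{h\})$ induces a $2$-connected graph or has exactly two vertices.
\end{itemize}
The next theorem makes no assumption on degrees.

\begin{theorem}\label{thm:fork}
For every positive integer $m$, every sufficiently large $3$-connected graph has an $m$-fork or a contractible set of $m$ vertices.
\end{theorem}

Given a fork, we grow a set from $h$ into each of $X_1$ and $X_2$.
Either growth may skip sizes, but we arrange that it skips at most half of them.
The pigeonhole argument familiar from Schnirelmann density then gives two sizes with sum $m-1$.

Section~2 carries out the growth, and Section~3 gives conditions that force a fork.
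Section~4 proves Theorems~\ref{thm:fork} and~\ref{thm:main}.

\section{Growing a contractible set in a fork}

A \emph{$2$-fan} from a vertex $x$ to a set $B\not\ni x$ is a pair of $\{x\}$--$B$ paths that share only $x$.

\begin{observation}\label{obs}
Let $R$ be a $2$-connected subgraph of a graph $J$.
\begin{enumerate}
\item[(i)] If every vertex outside $R$ has a $2$-fan to $V(R)$, then $J$ is $2$-connected.
\item[(ii)] If $J$ is $2$-connected and $Z$ is a union of components of $J-V(R)$, then $J-Z$ is $2$-connected.
\end{enumerate}
\end{observation}
\begin{proof}
For (i), after any one vertex is deleted, what remains of $R$ is connected, and every other remaining vertex has a path to it.
For (ii), every vertex outside $V(R)\cup Z$ has a $2$-fan to $V(R)$ in $J$, and this fan avoids $Z$. Now apply (i).
\end{proof}

We use Tutte's decomposition of a $2$-connected graph along its $2$-cuts.

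\begin{theorem}[Tutte~\cite{Tutte66}; see also~\cite{CE}]\label{thm:tutte}
Every $2$-connected graph $H$ has a \emph{decomposition tree} whose nodes are multigraphs, called \emph{torsos}, with the following properties.
\begin{itemize}
\item Each torso is a cycle of length at least three, a simple $3$-connected graph, or a \emph{bond} (two vertices joined by at least three edges). No two cycles and no two bonds are adjacent in the tree.
\item Each edge of the tree corresponds to a \emph{virtual edge} shared by its two torsos. Gluing the torsos along the virtual edges and deleting these edges gives $H$.
\item Every $2$-cut of $H$ consists of the ends of a virtual edge or of two vertices of a cycle torso.
\end{itemize}
\end{theorem}

Suppose that the tree has at least two nodes.
A leaf torso has exactly one virtual edge $uv$, and it is not a bond because $H$ is simple.
We call the set $L$ of its vertices other than $u$ and $v$ an \emph{end} of $H$.
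It is a \emph{path end} if the torso is a cycle, and a \emph{rigid end} otherwise.
Ends have the following properties.
\begin{enumerate}
\item[(E1)] The set $N_H(L)=\{u,v\}$ is a $2$-cut of $H$, and both $u$ and $v$ have a neighbor outside $L\cup\{u,v\}$. Distinct ends are disjoint and nonadjacent.
\item[(E2)] A path end $L$ is a path of vertices of degree two in $H$, and $H-L$ is $2$-connected.
\item[(E3)] The vertices of a rigid end have degree at least three in $H$. Deleting at most one vertex from each rigid end leaves a $2$-connected graph.
\end{enumerate}
Property (E1) is immediate from the gluing.
For (E2), the neighboring torso is not a cycle, so it has no cut vertex or bridge after the virtual edge is deleted.
For (E3), a $3$-connected torso is still $2$-connected after a vertex is deleted.
In both cases the modified torsos glue to a $2$-connected graph.

Now let $(h,X_1,X_2)$ be an $m$-fork with base $B$ in a $3$-connected graph $G$, and let $X\in\{X_1,X_2\}$.
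A set $Y\subseteq X$ is \emph{admissible} if $Y\cup\{h\}$ is connected and every vertex of $X\setminus Y$ has a $2$-fan to $B$ in $G[B\cup(X\setminus Y)]$.

\begin{theorem}\label{thm:grow}
Suppose that $\delta(G)\ge7$ or that $G$ is regular.
Then there are admissible sets
\[
\emptyset=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_t=X
\]
such that $|Y_j|\le2j$ for all $j$.
Moreover, $|Y_j|\le2j-1$ for all $j\ge1$, unless $G$ is cubic and $h$ has two neighbors in $X$.
\end{theorem}

\begin{proof}
Add two new vertices to $G[B\cup X]$, and add edges so that they form a clique $K$ together with $B$.
For $Y\subseteq X$, let $H_Y$ be the resulting graph with $Y$ deleted.
By Menger's theorem and Observation~\ref{obs}(i), the set $Y$ is admissible exactly when $Y\cup\{h\}$ is connected and $H_Y$ is $2$-connected.
Since $X_1$ and $X_2$ are nonadjacent,
\begin{equation}\label{eq:deg}
d_{H_Y}(x)=d_G(x)-|N_G(x)\cap(Y\cup\{h\})|\qquad\text{for }x\in X\setminus Y.
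\end{equation}
The empty set is admissible, because $G-h$ is $2$-connected and a $2$-fan from a vertex of $X$ to $B$ in $G-h$ stays in $X\cup B$.

The first claim describes the available steps.
It is a rooted form of the lemmas of Kriesell~\cite{Kr00} and Karpov~\cite{Karpov} on contractible sets that cannot be extended by one vertex.

\begin{claim}\label{clm:step}
Let $Y\ne X$ be admissible, and let $H=H_Y$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a path $P\subseteq X\setminus Y$ of vertices of degree two in $H$ such that $|N_H(P)|=2$ and $Y\cup P$ is admissible.
\item[(b)] There is a set $L\subseteq X\setminus Y$, adjacent in $G$ to $Y\cup\{h\}$, such that $d_H(x)\ge3$ and $H-x$ is $2$-connected for every $x\in L$. Moreover, $L=X\setminus Y$ or $L$ is a rigid end of $H$.
\end{enumerate}
\end{claim}
\begin{proof}
If $H$ is $3$-connected, then (b) holds with $L=X\setminus Y$.
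Otherwise the decomposition tree of $H$ has at least two leaves, since $H$ is not a cycle.
The clique $K$ lies in a single torso, so some end $L$ is disjoint from $K$.
As $|N_H(L)|=2$ and $G$ is $3$-connected, $L$ is adjacent to $Y\cup\{h\}$.
Now (E2) gives (a), or (E3) gives (b).
\end{proof}

We construct the sequence by steps of two types.
A step of type (a) adds the path $P$.
A step of type (b) adds one vertex of $L$ that has a neighbor in $Y\cup\{h\}$.
Both types preserve admissibility.
If the first $j\ge1$ steps all have type (b), then $|Y_j|=j\le2j-1$.
So we only need to bound $|Y_j|$ when one of the first $j$ steps has type (a).

\medskip\noindent\emph{Case 1: $G$ is $r$-regular.}
Here the steps may be chosen arbitrarily.
Let $\Psi(Y)$ be the number of edges of $G$ between $Y$ and $B\cup(X\setminus Y)$, minus the number between $Y$ and $h$.
A step of type (b) increases $\Psi$ by at most $(r-1)-1=r-2$.
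A step of type (a) that adds $\ell$ vertices changes $\Psi$ by
\[
2-\ell(r-2)=(r-2)(2-\ell)-2(r-3).
\]
Hence $\Psi(Y_j)\le(r-2)(2j-|Y_j|)-2(r-3)$ when one of the first $j$ steps has type (a).

Let $c$ be the number of neighbors of $h$ in $X$.
Then $c\le r-1$, since $h$ has neighbors in both $X_1$ and $X_2$.
By $3$-connectivity $|N_G(Y_j)|\ge3$, so $\Psi(Y_j)\ge2-c$. Therefore
\[
(r-2)(2j-|Y_j|)\ge 2r-4-c.
\]
The right side is nonnegative, and it is positive unless $r=3$ and $c=2$.

\medskip\noindent\emph{Case 2: $\delta(G)\ge7$.}
Define $\varphi$ by the following table.
\[
\begin{array}{c|cccccc}
d&2&3&4&5&6&\ge7\\\hline
\varphi(d)&15&10&5&2&0&0\\
\varphi(d-1)-\varphi(d)&&5&5&3&2&0
\end{array}
\]
For an admissible set $Y$, put
\[
\Phi(Y)=\sum_{x\in X\setminus Y}\varphi\bigl(d_{H_Y}(x)\bigr).
\]
Then $\Phi(Y)\ge0$, and $\Phi(\emptyset)=0$ by~\eqref{eq:deg}.

Fix an admissible set $Y\neq X$ and write $H=H_Y$.
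The \emph{price} of a vertex of $X\setminus Y$ of degree $d\ge3$ in $H$ is $\varphi(d-1)-\varphi(d)$.
Vertices of $K$ have price $0$.
A vertex that loses a neighbor in a step has degree at least three in $H$, so its price is defined.

A step of type (a) that adds $\ell$ vertices changes $\Phi$ by at most
\begin{equation}\label{eq:a}
10-15\ell<15(2-\ell).
\end{equation}
A step of type (b) that adds $x$ changes $\Phi$ by the \emph{cost} of $x$.
This is the sum of the prices of the neighbors of $x$ in $H$, minus $\varphi(d_H(x))$.

\begin{claim}\label{clm:cost}
In case (b) of Claim~\ref{clm:step}, some vertex of $L$ has a neighbor in $Y\cup\{h\}$ and has cost at most $15$.
\end{claim}
\begin{proof}
All degrees in this proof are taken in $H$.
Call the vertices of $N_H(L)\cap X$ \emph{gates}.
There are at most two gates, and by (E1) each gate has a neighbor outside $L$.
Every other vertex of $N_H(L)$ has price $0$.

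Let $d$ be the least degree of a vertex of $L$.
If $d\ge7$, then every vertex of $L$ has price $0$ and hence cost at most $10$, and we take any one with a neighbor in $Y\cup\{h\}$.
So assume that $d\le6$.
By~\eqref{eq:deg}, every vertex of $L$ of degree at most six has a neighbor in $Y\cup\{h\}$.

Let $M$ be the set of vertices of degree $d$ in $L$.
If $d\in\{3,4\}$, then every vertex of $M$ has cost at most $5d-\varphi(d)\le15$.
So assume that $d\in\{5,6\}$.
A vertex of $M$ that is adjacent to at most one gate has cost at most $5+4\cdot3-2=15$ if $d=5$, and at most $5+5\cdot2=15$ if $d=6$.
We may therefore assume that there are two gates $u$ and $v$, each adjacent to all of $M$.

Fix $x\in M$.
If $u$ and $v$ both have degree at least five, then the cost of $x$ is at most $5\cdot3-2=13$ if $d=5$, and at most $2\cdot3+4\cdot2=14$ if $d=6$.
So assume that $u$ has degree at most four.
Then $u$ has at most three neighbors in $L$, so $|M|\le3$ and $x$ has at most two neighbors in $M$.
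If $d=6$, the cost of $x$ is at most $2\cdot5+2\cdot2=14$.
If $d=5$, it is at most
\[
2\cdot5+2\cdot3+2-2=16.
\]
Suppose that equality holds.
Then $|M|=3$, both gates have degree at most four, and $x$ has a neighbor $z\in L$ of degree six.
The neighbors of either gate in $L$ are exactly the vertices of $M$, so $z$ is adjacent to no gate.
Hence $z$ has cost at most $3\cdot3+3\cdot2=15$.
\end{proof}

Choose every step of type (b) by Claim~\ref{clm:cost}.
If one of the first $j$ steps has type (a), then~\eqref{eq:a} gives
\[
0\le\Phi(Y_j)<15\,(2j-|Y_j|).
\]
Thus $|Y_j|\le2j-1$.
\end{proof}

\section{Auxiliary results on forks}

Throughout this section, $G$ is $3$-connected.
We begin with three ways to obtain a fork.

\begin{lemma}\label{lem:ways}
Each of the following conditions implies that $G$ has an $m$-fork.
\begin{enumerate}
\item[(i)] There are a $2$-connected subgraph $R$, a vertex $h\notin V(R)$, and disjoint sets $X_1,X_2$ of at least $m$ vertices each, such that each $X_i$ is a union of components of $G-h-V(R)$ that are adjacent to $h$.
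\item[(ii)] There is a set $T$ of three vertices such that two components of $G-T$ have at least $m$ vertices each.
\item[(iii)] There are disjoint connected sets $C,C'$, internally disjoint $C$--$C'$ paths $P_1,\dots,P_k$, and an internal vertex $t_i$ of each $P_i$, such that $\{t_1,\dots,t_k\}$ meets every $C$--$C'$ path and $P_1$ has at least $m$ internal vertices on each side of $t_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), Observation~\ref{obs}(ii) applied to $G-h$ shows that $(h,X_1,X_2)$ is an $m$-fork.

In (ii), every component of $G-T$ is adjacent to every vertex of $T$.
Take any $h\in T$, let $X_1$ be one of the two given components, and let $X_2$ be the union of all other components.
The base has two vertices.

In (iii), we have $k\ge3$.
Take minimal trees in $G[C]$ and in $G[C']$ that contain the ends of $P_2,\dots,P_k$, and let $R$ be the union of these trees and paths.
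If a vertex of one tree is deleted, then each remaining piece of that tree is still joined to the other tree, by minimality.
If an internal vertex of one path is deleted, then another path still joins the trees.
So $R$ is $2$-connected.

The graph $R$ contains $t_2,\dots,t_k$ and avoids the interior of $P_1$.
Hence the two parts of this interior on either side of $t_1$ lie in different components of $G-t_1-V(R)$.
Now (i) applies with $h=t_1$.
\end{proof}

The next lemma handles bounded degree.
Its rerouting step is in the spirit of the work on nonseparating paths in~\cite{CGY,Kr01}.

\begin{lemma}\label{lem:bounded}
For all $D\ge3$ and $m\ge1$, every sufficiently large $3$-connected graph with maximum degree at most $D$ has an $m$-fork.
\end{lemma}
\begin{proof}
Suppose that $G$ is such a graph, of order $n$, with no $m$-fork.
Distances are measured in $G$.
Put $q=4D^{2m+1}$ and $r=3q+2m+1$.

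Fix a vertex $x$, and let $U$ be the set of vertices at distance at most $2r$ from $x$.
For large $n$, the graph $G-U$ has at least $3n/2-D|U|\ge n$ edges, so it contains a cycle $Z$.
Let $y$ be a vertex at distance $r$ from $x$.
Choose a smallest connected set $X\subseteq V(G)\setminus V(Z)$ that contains $x$ and $y$ and for which $R=G-X$ is $2$-connected.
Such a set exists, since by Observation~\ref{obs}(ii) the component of $G-V(Z)$ containing $x$ is one.

Let $x=z_0,z_1,\dots,z_p=y$ be such that $z_1,\dots,z_{p-1}$ are the cut vertices of $G[X]$ that separate $x$ from $y$, in their natural order.
By Lemma~\ref{lem:ways}(i), no $z_i$ has distance at least $m$ from both $x$ and $y$.
So there are consecutive terms $z,z'$ such that $z$ is at distance less than $m$ from $x$, and $z'$ is at distance less than $m$ from $y$.
These two vertices lie in a common block of $G[X]$, and their distance is at least $r-2m+2$.
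The block therefore contains internally disjoint $z$--$z'$ paths $P_1$ and $P_2$.
Let $I$ be the union of their interiors.

\begin{claim}
The graph $G-\{z,z'\}$ does not contain three disjoint $V(R)$--$I$ paths.
\end{claim}
\begin{proof}
Otherwise two of these paths end in the interior of the same $P_i$, say $P_1$.
Together with a subpath of $P_1$, they form a path $Q$ that has both ends in $R$, has its interior in $X$, and avoids $P_2$.
The graph $R\cup Q$ is $2$-connected.

The interior of $Q$ lies in the component of $G[X]-\{z,z'\}$ that contains the interior of $P_1$.
Take any $x$--$y$ path in $G[X]$.
By the choice of $z$ and $z'$, its segments from $x$ to $z$ and from $z'$ to $y$ avoid this component.
These segments and $P_2$ show that $x$ and $y$ lie in one component $X'$ of $G-V(R\cup Q)$.
Then $X'\subsetneq X$, and $G-X'$ is $2$-connected by Observation~\ref{obs}(ii).
This contradicts the choice of $X$.
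\end{proof}

By Menger's theorem, a set $S$ of at most two vertices meets all $V(R)$--$I$ paths in $G-\{z,z'\}$.
Put $T=S\cup\{z,z'\}$.
No component of $G-T$ meets both $V(R)$ and $I$.

Deleting $S$ breaks the interior of $P_1$ into at most three paths, so some component $K$ of $G-T$ meets $I$ and has at least $(r-2m-1)/3=q$ vertices.
The cycle $Z$ has a vertex outside $T$, which lies in a component $K'\ne K$ of $G-T$.
As $K'$ has at least three neighbors in $T$, it is adjacent to $z$ or $z'$.
Both of these are at distance less than $r+m$ from $x$, while $Z$ avoids $U$.
Hence $|K'|\ge r-m\ge q$.

Fewer than $q$ vertices are within distance $2m$ of $T$.
We can thus choose connected sets $C\subseteq K$ and $C'\subseteq K'$ of $m$ vertices each, both at distance greater than $m$ from $T$.
By Lemma~\ref{lem:ways}(ii), no three vertices outside $C\cup C'$ separate $C$ from $C'$.
So there are four internally disjoint $C$--$C'$ paths.
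Then $|T|=4$, each path contains exactly one vertex of $T$, and each has at least $m$ internal vertices on either side of that vertex.
Lemma~\ref{lem:ways}(iii) gives a contradiction.
\end{proof}

A vertex of large degree will lead to a small set $S$ such that $G-S$ has many $2$-cuts.
We first treat nested cuts.
A \emph{strip of length $\lambda$} in a $2$-connected graph $H$ is a sequence of pairs $(A_1,B_1),\dots,(A_\lambda,B_\lambda)$ of vertex sets such that
\begin{itemize}
\item $A_i\cup B_i=V(H)$, and the sets $A_i\setminus B_i$ and $B_i\setminus A_i$ are nonempty and nonadjacent;
\item the \emph{separators} $T_i=A_i\cap B_i$ are pairwise distinct and have size two;
\item $A_1\subseteq\dots\subseteq A_\lambda$ and $B_1\supseteq\dots\supseteq B_\lambda$.
\end{itemize}

\begin{lemma}\label{lem:strip}
For all $p$ and $m$ there is an integer $\lambda$ with the following property.
If $S\subseteq V(G)$, $|S|\le p$, and $H=G-S$ is $2$-connected and has a strip of length $\lambda$, then $G$ has an $m$-fork.
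\end{lemma}
\begin{proof}
A graph with many edges contains a large matching or a large star.
So, by passing to a long subsequence, we may assume that the separators are pairwise disjoint or all contain a common vertex.
In the second case, add that vertex to $S$ and delete it from $H$ and from all $A_i$ and $B_i$.

Now $|S|\le p+1$, the sets $T_i$ are pairwise disjoint and have a common size $\rho\in\{1,2\}$, and $H$ is $\rho$-connected.
Each component of $H-T_i$ is adjacent to every vertex of $T_i$, so $A_i$ and $B_i$ are connected.
Also, $A_i\cap B_j\subseteq T_i\cap T_j=\emptyset$ for $i<j$.

For $s\in S$, whether $s$ has a neighbor in $A_i$ changes at most once as $i$ increases, and the same holds for $B_i$.
If $\lambda$ is large, there are indices $i$ and $j=i+2m+2$ between which no such change occurs for any $s\in S$.
Put
\[
C=A_i,\qquad C'=B_j,\qquad M=V(H)\setminus(C\cup C'),\qquad l=i+m+1.
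\]
Let $S_0$ be the set of vertices of $S$ with a neighbor in $M$.
Since $M\subseteq A_j\cap B_i$, every vertex of $S_0$ has a neighbor in $C$ and a neighbor in $C'$.
We now take three families of $C$--$C'$ paths.
\begin{enumerate}
\item Take $\rho$ disjoint $T_i$--$T_j$ paths in $H$. Each meets $T_i,\dots,T_j$ in this order, once each. Hence its interior lies in $M$, and it has at least $m$ internal vertices on each side of its vertex in $T_l$.
\item For each $s\in S_0$, take a $C$--$C'$ path of length two through $s$.
\item Take a largest family of internally disjoint $C$--$C'$ paths with interiors in $S\setminus S_0$. The sets $C$ and $C'$ are nonadjacent, so Menger's theorem gives a set $T'$, consisting of one internal vertex of each of these paths, that meets every $C$--$C'$ path with interior in $S\setminus S_0$.
\end{enumerate}
All these paths are internally disjoint, and $T=T_l\cup S_0\cup T'$ consists of one internal vertex of each.

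There is no edge between $M$ and $S\setminus S_0$.
So a $C$--$C'$ path that avoids $S_0$ has its interior in $M$ or in $S\setminus S_0$, and it meets $T_l$ or $T'$ accordingly.
Thus $T$ meets every $C$--$C'$ path, and Lemma~\ref{lem:ways}(iii) applies with $P_1$ from the first family.
\end{proof}

\begin{lemma}\label{lem:many}
For all $p$ and $m$ there is an integer $q$ with the following property.
Suppose that $S\subseteq V(G)$, $|S|\le p$, and $H=G-S$ is $2$-connected.
If $H-y$ fails to be $2$-connected for at least $q$ vertices $y$ of $H$, then $G$ has an $m$-fork.
\end{lemma}
\begin{proof}
Suppose that $G$ has no $m$-fork.
We say that a quantity is \emph{bounded} if it is at most a function of $p$ and $m$.
We must show that the number of vertices $y$ in the statement is bounded.

Call a family $\mathcal F$ of connected subsets of $V(H)$ \emph{free} if its members are pairwise disjoint and nonadjacent, each member has a neighbor in $S$, and $H-\bigcup\mathcal F$ is $2$-connected.

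\begin{claim}\label{clm:free}
Every free family has fewer than $2^p(2m+2)$ members.
\end{claim}
\begin{proof}
Otherwise some $2m+2$ members have the same nonempty set $S_0$ of neighbors in $S$.
Let $X_1$ be the union of $m$ of them and $X_2$ the union of $m$ others, and choose $h\in S_0$.
By Observation~\ref{obs}(ii), the graph $H-(X_1\cup X_2)$ is $2$-connected.
Each vertex of $S_0$ has a neighbor in each of the two remaining members, so adding $S_0\setminus\{h\}$ to this graph gives a $2$-connected subgraph $R$ of $G$.
The $2m$ chosen members are components of $G-h-V(R)$ and are adjacent to $h$.
This contradicts Lemma~\ref{lem:ways}(i).
\end{proof}

A path $v_1\dots v_t$ of vertices of degree two in $H$ gives a strip with separators $\{v_1,v_i\}$ for $3\le i\le t-1$.
By Lemma~\ref{lem:strip}, all such paths have bounded length.

Let $\mathcal F$ be maximal among the free families, possibly empty, whose members are paths of vertices of degree two in $H$.
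Put
\[
F=\bigcup\mathcal F,\qquad N=N_H(F),\qquad H'=H-F.
\]
By Claim~\ref{clm:free}, both $|F|$ and $|N|$ are bounded.

Each member of $\mathcal F$ is the interior of a path between two distinct vertices of $N$.
Hence, if $y\in V(H')\setminus N$ and $H'-y$ is $2$-connected, then so is $H-y$.
It is therefore enough to bound the number of vertices that lie in $2$-cuts of $H'$.

\begin{claim}\label{clm:leaves}
The decomposition tree of $H'$ has a bounded number of leaves.
\end{claim}
\begin{proof}
We may assume that the tree has at least two nodes.
At most $|N|$ ends of $H'$ meet $N$.
Let $L$ be any other end.
Then $L$ is not adjacent to $F$ and $|N_H(L)|=2$, so some vertex $x_L\in L$ has a neighbor in $S$.
If $L$ were a path end, then by (E2) we could add it to $\mathcal F$.
So $L$ is rigid.
By (E1) and (E3), adding all the singletons $\{x_L\}$ to $\mathcal F$ gives a free family.
Claim~\ref{clm:free} now bounds the number of these ends.
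\end{proof}

By Lemma~\ref{lem:strip} applied to $S\cup F$, every strip in $H'$ has bounded length.
A cycle torso $c_0c_1\dots c_{t-1}$ gives a strip with separators $\{c_0,c_i\}$ for $2\le i\le t-2$.
So every cycle torso of $H'$ has bounded length.

Next consider a path with $t$ edges in the decomposition tree.
Its edges give nested separations of $H'$, in which equal separators occur consecutively.
Two consecutive edges have the same separator only if they meet at a bond, and no two bonds are adjacent.
So each separator occurs at most twice, and we obtain a strip of length at least $t/2$.
Hence the tree has bounded diameter, and by Claim~\ref{clm:leaves} it has a bounded number of nodes.

By Theorem~\ref{thm:tutte}, every vertex in a $2$-cut of $H'$ is an end of a virtual edge or lies in a cycle torso.
The number of such vertices is bounded, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:fork} and~\ref{thm:main}}

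\begin{proof}[Proof of Theorem~\ref{thm:fork}]
Let $q$ be given by Lemma~\ref{lem:many} with $p=m$, and put $D=q+m+3$.
If the maximum degree of $G$ is at most $D$, then Lemma~\ref{lem:bounded} applies.

Otherwise let $h$ be a vertex of degree greater than $D$.
Choose a maximal set $S$ such that
\[
h\in S\subseteq\{h\}\cup N_G(h),\qquad |S|\le m,\qquad G-S\text{ is $2$-connected}.
\]
Such a set exists, since $\{h\}$ satisfies these conditions.
If $|S|=m$, then $S$ is a contractible set of $m$ vertices.
If $|S|<m$, then $G-S-y$ is not $2$-connected for any neighbor $y\notin S$ of $h$.
There are at least $q$ such neighbors, so Lemma~\ref{lem:many} gives an $m$-fork.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:fork}, we may assume that $G$ has an $m$-fork $(h,X_1,X_2)$.
Let $B$ be its base.
For $i=1,2$, let $Y^i_0,Y^i_1,\dots$ be the sequence given by Theorem~\ref{thm:grow} for $X_i$.
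Let $\Sigma_i$ be the set of those sizes $|Y^i_j|$ that are at most $m-1$, and put $s_i=|\Sigma_i|$.

The sequence starts at index $0$, is strictly increasing, and ends with $X_i$, which has at least $m$ vertices.
So $Y^i_{s_i}$ exists, and
\[
m\le|Y^i_{s_i}|\le2s_i.
\]
In a cubic graph, $h$ cannot have two neighbors in each of $X_1$ and $X_2$.
Hence $m\le2s_i-1$ for at least one $i$.
Adding the two inequalities gives $2m\le2(s_1+s_2)-1$, and so
\[
s_1+s_2\ge m+1.
\]
The sets $\Sigma_1$ and $\{m-1-b:b\in\Sigma_2\}$ both lie in $\{0,\dots,m-1\}$, so they intersect.
Thus there are admissible sets $W_1\subsetneq X_1$ and $W_2\subsetneq X_2$ with $|W_1|+|W_2|=m-1$.

The set $W=\{h\}\cup W_1\cup W_2$ is connected and has $m$ vertices.
By admissibility, every vertex of $G-W$ outside $B$ has a $2$-fan to $B$ in $G-W$.
If $G[B]$ is $2$-connected, then $G-W$ is $2$-connected by Observation~\ref{obs}(i).

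Finally, suppose that $|B|=2$.
For $i=1,2$, a $2$-fan from a vertex of $X_i\setminus W_i$ gives a path between the two vertices of $B$ whose interior lies in $X_i\setminus W_i$.
These two paths form a cycle $R$ in $G-W$ that contains $B$.
Every vertex of $G-W$ outside $R$ has a $2$-fan to $B$, and hence a $2$-fan to $V(R)$.
Again $G-W$ is $2$-connected, so $W$ is contractible.
\end{proof}

\section{Concluding remarks}

The degree hypotheses of Theorem~\ref{thm:main} are used only through Theorem~\ref{thm:grow}.
That theorem fails for minimum degree five, as the following graph shows.

Take $t\ge3$ copies of $K_5$, and delete one edge $u_iv_i$ from the $i$th copy.
Let $X_1$ be the union of their vertex sets.
Add vertices $b$ and $c$, and add the edges $bu_1$, $v_tc$, and $v_iu_{i+1}$ for $1\le i<t$.
Add a clique $X_2$ on $5t$ vertices, joined completely to $b$ and $c$, and a vertex $h$ adjacent to all other vertices.
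The resulting graph is $3$-connected and has minimum degree five, and $(h,X_1,X_2)$ is a fork with base $\{b,c\}$.

A proper admissible subset of $X_1$ leaves a $b$--$c$ path through all the copies, so it has at most $2t$ vertices.
Any sequence of admissible sets therefore reaches $X_1$ in at most $2t+1$ steps, whereas $|X_1|=5t>2(2t+1)$.

This example does not contradict Conjecture~\ref{conj}.
It shows that a proof of the full conjecture along these lines would have to choose the fork with more care.
We do not know whether Theorem~\ref{thm:grow} holds for minimum degree six, and we have made no attempt to optimize $n_0$.

\end{document}
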